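# A sharp Dirichlet eigenvalue comparison for Kähler manifolds under a Ricci lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedj, Kolev and Yeganefar proved that a compact Kähler manifold with $\mathrm{Ric}\ge k>0$ and convex boundary has first Dirichlet eigenvalue at least $2k$. We show that this is the endpoint of a family of sharp comparison theorems whose models are geodesic balls in complex projective space. Only a Ricci bound and one scalar bound on the boundary, for example on the mean curvature, are assumed. Away from the endpoint, equality characterizes the ball. At the endpoint we prove an Obata theorem: if the boundary is convex, equality holds exactly for products of a two-dimensional hemisphere with a closed Kähler manifold.

## 1. Introduction

Throughout, $(M,g,J)$ is a compact connected Kähler manifold of complex dimension $m\ge2$ with smooth nonempty boundary. Let $n$ be the outward unit normal, $II(U,V)=\langle\nabla_Un,V\rangle$ and $H=\operatorname{tr}II$. Put
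$$H_t=H+t\,II(Jn,Jn),\qquad 0\le t\le 1 .$$
We write $\lambda_1(M)$ for the first Dirichlet eigenvalue of $-\Delta=-\operatorname{tr}\nabla^2$. It is twice the eigenvalue of the $\bar\partial$-Laplacian used in [GKY].

### Known results

Guedj, Kolev and Yeganefar [GKY] proved that $\mathrm{Ric}\ge k>0$ and $II\ge0$ imply $\lambda_1\ge2k$, and noted that $H_1\ge0$ suffices. For convex boundary, they showed that equality forces $II=0$ and the existence of a nonzero holomorphic vector field. Blacker and Seto [BS] extended the estimate to the $p$-Laplacian. For $p=2$ their bound is again $2k$.

Bounds that depend on the size of the boundary curvature are of two kinds.

* **Riemannian bounds.** Kasue [Ka], extending Reilly [Re], compares $\lambda_1$ with the eigenvalue of the ball in a *real* space form having the given Ricci and mean curvature bounds. Equality holds only for that ball. For $k>0$ and $m\ge 2$, the ball is not Kähler.
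* **Kähler bounds under stronger curvature hypotheses.** Ge [Ge] assumes lower bounds on the bisectional curvature, the Levi form and $II(Jn,Jn)$. Li and Wang [LW] assume lower bounds on the holomorphic sectional curvature, the orthogonal Ricci curvature and $II$, and their estimate involves the inradius. See also [WZ].

Both kinds rest on Laplacian comparison for a distance function. Under a Ricci bound alone, pointwise Laplacian comparison with complex space forms is false [Liu]. We show that the eigenvalue comparison nevertheless holds.

### New results

Fix $c\ge0$ and put $k=2(m+1)c$. Let $B_R$ be the closed geodesic ball of radius $R$ in $\mathbb{CP}^m$ with holomorphic sectional curvature $4c$, or in $\mathbb C^m$ if $c=0$. It has $\mathrm{Ric}=k$. Set
$$a(r)=\sqrt c\cot(\sqrt c\,r),\qquad b(r)=\sqrt c\tan(\sqrt c\,r),\qquad R_*=c^{-1/2}\arctan\sqrt m ,$$
with $a=1/r$, $b=0$ and $R_*=\infty$ if $c=0$.

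The geodesic sphere of radius $r$ has principal curvature $a-b$ in the direction $Jn$, and $a$ in the other $2m-2$ directions. So on $\partial B_R$ the quantity $H_t$ equals
$$h_t(R)=(2m-1+t)\,a(R)-(1+t)\,b(R).$$
For $R\le R_*$ we have $b\le ma$, hence $h_t(R)\ge0$.

If $c>0$, then $h_1(R_*)=0$ and $\lambda_1(B_{R_*})=2k$, with eigenfunction $\frac m{m+1}-\sin^2(\sqrt c\,r)$. For every $c\geq 0$ and $R<R_*$ we have $\lambda_1(B_R)>2k$.

**Theorem A.** *Let $t\in[0,1]$, and let $R\in(0,\infty)$ satisfy $R\le R_*$. If $\mathrm{Ric}\ge k$ on $M$ and $H_t\ge h_t(R)$ on $\partial M$, then*
$$\lambda_1(M)\ge\lambda_1(B_R).$$
*If $(t,R)\ne(1,R_*)$, equality holds if and only if $M$ is holomorphically isometric to $B_R$.*

The case $(t,R)=(1,R_*)$ is the estimate of [GKY], and the case $c=t=0$ is contained in Kasue's theorem. To my knowledge the other cases are new. For $t=0$ and $c>0$ the curvature hypotheses are exactly Kasue's. The bound is then strictly larger than his, by his equality statement applied to $B_R$.

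**Corollary B.** *Suppose $\mathrm{Ric}\ge k\ge0$.*

1. *If $H_1\ge h>0$, then $\lambda_1>2k+h^2/4$. In particular, $II\ge\sigma>0$ implies $\lambda_1>2k+m^2\sigma^2$.*
2. *If $k>0$ and $H\ge(m-1)\sqrt{k/(2m(m+1))}$, then $\lambda_1\ge2k$, with equality only for $B_{R_*}$. No convexity is needed.*

The next theorem settles the equality case in the main theorem of [GKY].

**Theorem C.** *Suppose $\mathrm{Ric}\ge k>0$ and $II\ge0$. Then $\lambda_1(M)=2k$ if and only if $M$ is holomorphically isometric to $S^2_+(k)\times N$. Here $S^2_+(k)$ is the hemisphere of Gauss curvature $k$, and $N$ is a closed Kähler manifold with $\mathrm{Ric}_N\ge k$.*

For $t=1$ the threshold $R_*$ in Theorem A cannot be increased (Section 7). For $t<1$ we make no claim about radii beyond $R_*$.

### Method

We combine Bochner formulas for the $J$-anti-invariant part and the trace-free $J$-invariant part of the Hessian of the eigenfunction $f$. With boundary terms, formulas of these two types appear in [GKY] and [W] respectively. On closed manifolds they have been combined, with powers of the unknown function as weights, to prove Sobolev inequalities [BM, CWW].

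Our weights are instead functions of $|\nabla f|/f$. They solve a linear ODE system attached to the model ball. The main work is to prove that they give a nonnegative quadratic form.

## 2. The model eigenfunction

In Sections 2–4, fix $t$ and $R$ as in Theorem A and put $\lambda=\lambda_1(B_R)\ge 2k$. Let $w=a+b$. Then
$$a'=-aw,\qquad b'=bw,\qquad ab=c .$$
The radial first eigenfunction $\varphi$ of $B_R$ satisfies
$$\varphi''+\big((2m-1)a-b\big)\varphi'+\lambda\varphi=0,\qquad\varphi(0)=1,\quad\varphi(R)=0 .$$
It is even and analytic, with $\varphi>0$ on $[0,R)$ and $\varphi'<0$ on $(0,R]$. On $(0,R)$ define
$$z=-\frac{\varphi'}{\varphi},\qquad y=\frac\lambda z,\qquad \nu=\frac{z'}z,\qquad u_2=2ma-y,\qquad u_1=u_2-2b .$$
Then $y'=-\nu y$, and the equation for $\varphi$ reads
$$\nu=z-u_2+w=z-u_1+a-b. \tag{1}$$
Differentiating the definitions of $u_1$ and $u_2$ and using (1) gives
$$u_1'+(y+a-b)u_1=\lambda-2k,\qquad u_2'+(y+w)u_2=\lambda. \tag{2}$$

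Near $0$, the function $z=\lambda r/(2m)+O(r^3)$ is odd and analytic, and so are $u_1$, $u_2$ and $1/\nu$. At $R$, both $z$ and $\nu$ have a simple pole, with expansion $(R-r)^{-1}+O(1)$. Thus $y,u_1,u_2,1/\nu$ are analytic at $R$, and $y(R)=0$, $y'(R)=-\lambda$.

**Lemma 1.** *On $(0,R)$ we have $\nu>w$, $u_i\ge0$, and*
$$wu_i\le u_i'\le\nu u_i\qquad(i=1,2).$$
*Moreover, $u_1>0$ if $R<R_*$, and $u_1\equiv0$ if $R=R_*$.*

*Proof.* If $v$ is bounded near $0$ and $\Theta\ge1/r$ near $0$, then
$$v(r)=\int_0^r e^{-\int_s^r\Theta}\,(v'+\Theta v)(s)\,ds .$$
So $v$ is positive, nonnegative or zero whenever $v'+\Theta v$ is. Since $y\sim2m/r$ at $0$, this principle applies to (2) and to each equation below.

Applied to (2), it gives $u_2>0$ and the assertions on the sign of $u_1$.

Let $D=\nu-w=z-u_2$. By (1) and (2),
$$D'+(y-z)D=w(z+u_2)>0, \tag{3}$$
so $D>0$.

Next, let
$$G=u_1'-wu_1=\lambda-2k-u_1(y+2a). \tag{4}$$
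Differentiating the last expression gives $G'+(y+2a)G=u_1yD\ge0$. Hence $G\ge0$, that is, $u_1'\ge wu_1$. Since $b'=wb$, also $u_2'\ge wu_2$.

We now have $(z+u_2)'\ge w(z+u_2)$ and $w'=w(b-a)$. Therefore $(w(z+u_2))'\ge2bw(z+u_2)\ge0$. Differentiating (3) gives
$$D''+(y-z)D'=\nu(y+z)D+\big(w(z+u_2)\big)'>0 ,$$
so $D'>0$.

Finally, $L=\nu u_1-u_1'=Du_1-G$ satisfies
$$L'+(D+y+2a)L=u_1\big[D'+D(D+w+2a)\big]\ge0 .$$
Hence $u_1'\le\nu u_1$. Since $b'\le\nu b$, also $u_2'\le\nu u_2$. ∎

In particular, $z:[0,R)\to[0,\infty)$ is a diffeomorphism.

## 3. The weights

Put $\ell_1=1$, $\ell_2=(m-1)/m$ and $q=1/\ell_2>1$. Define
$$\kappa_i=\frac{\ell_i}2\Big(u_i+\frac{u_i'}\nu\Big).$$
By Lemma 1,
$$\tfrac12\ell_iu_i\le\kappa_i\le u_i. \tag{5}$$
Let $(p_1,p_2)$ solve the linear system
$$p_i'=2u_ip_i-K,\qquad K=\kappa_1p_1+\kappa_2p_2,\qquad p_1(R)=1+t,\quad p_2(R)=1-t. \tag{6}$$
The coefficients are analytic on $[0,R]$ and odd at $0$. Hence the $p_i$ are analytic on $[0,R]$ and even at $0$. Set
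$$C=u_1p_1+u_2p_2-K,\qquad W=u_1p_1-u_2p_2,$$
so that $p_1'=C+W$ and $p_2'=C-W$.

If $(t,R)=(1,R_*)$, then $u_1=\kappa_1=0$ and $(p_1,p_2)\equiv(2,0)$. The next lemma covers all other cases.

**Lemma 2.** *If $(t,R)\neq(1,R_*)$, then on $(0,R)$*
$$p_1\ge p_2>0,\qquad C\ge0,\qquad 2\nu p_1+W>0,\qquad 2q\nu p_2-W>0 .$$

*Proof.* With $p_0=p_1-p_2$, system (6) becomes
$$p_0'=2u_1p_0-4bp_2,\qquad p_2'=(2u_2-\kappa_1-\kappa_2)p_2-\kappa_1p_0 .$$
In the variable $R-r$, the off-diagonal coefficients are $4b\ge0$ and $\kappa_1\ge0$, and the initial values are $2t\ge 0$ and $1-t\ge0$. So $p_0,p_2\ge0$, and a component that is positive at $R$ stays positive.

If $t<1$, this gives $p_2>0$. If $t=1$, then $R<R_*$, so $\kappa_1p_0>0$ on $(0,R)$, which again gives $p_2>0$ there.

Now (5) yields $C\ge0$. Also $2\nu p_1+W\ge(2\nu-2b)p_1>0$, because $\nu>w>b$.

It remains to prove the positivity of
$$\Xi=2q\nu p_2-W=(u_2+2q\nu)p_2-u_1p_1 .$$
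First consider $r\to R$. If $t<1$, then $\Xi\to+\infty$. If $t=1$, then $p_2(R)=0$ and $p_2'(R)=-u_1(R)$. In that case $\nu p_2\to u_1(R)$, so $\Xi\to2(q-1)u_1(R)=2(q-1)h_1(R)>0$.

Thus, if $\Xi$ is not positive on $(0,R)$, it has a largest zero, and $\Xi'\ge0$ there. We show that in fact $\Xi'<0$ at every zero.

At a zero we have $u_1p_1=(u_2+2q\nu)p_2$. Using this and (6),
$$\Xi'=(u_2'+2q\nu')p_2-u_1'p_1+4bu_1p_1-2bK-2q\nu K .$$
By definition, $2q\nu K=q(\nu u_1+u_1')p_1+(\nu u_2+u_2')p_2$. Therefore
$$\Xi'=(2q\nu'-\nu u_2)p_2+\big[(4b-q\nu)u_1-(1+q)u_1'\big]p_1-2bK .$$
Lemma 1 gives $(1+q)u_1'\ge2bu_1$, and (5) gives $2K\ge u_1p_1$. Hence
$$\frac{\Xi'}{p_2}\le2q\nu'-\nu u_2+(b-q\nu)(u_2+2q\nu).$$
By (1), $\nu'=\nu z-u_1'-w^2$ and $z=\nu+u_2-a-b$. Substituting,
$$\frac{\Xi'}{p_2}\le-2q(q-1)\nu^2+\nu\big[(q-1)u_2-2qa\big]+\big[bu_2-2q(u_1'+w^2)\big].$$
The first bracket equals $-y/(m-1)<0$. The second is nonpositive, because $bu_2=bu_1+2b^2\le u_1'+2w^2$. So $\Xi'<0$, as required. ∎

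## 4. The divergence identity

In this section assume that $\lambda_1(M)=\lambda$. Let $f$ be a first eigenfunction, positive in the interior, and let $F=|\nabla f|$. By Hopf's lemma, $F>0$ on $\partial M$. The open set $M'=\{F>0\}$ is dense, since $\Delta f<0$ in the interior. On $M'$ put $e=-\nabla f/F$.

Define a continuous function $r:M\to[0,R]$ by
$$z(r)=F/f\ \text{ in the interior},\qquad r=R\ \text{ on }\partial M .$$
It is smooth on $M'$, including at the boundary, where $y(r)=\lambda f/F$ and $y'(R)\ne0$. All functions of Sections 2 and 3 are now evaluated at this $r$. Primes still denote their one-variable derivatives.

We identify symmetric 2-tensors with endomorphisms. For such a tensor $S$, put $S^J=S(J\cdot,J\cdot)$ and define the orthogonal projections
$$P_1S=\tfrac12(S-S^J),\qquad P_2S=\tfrac12(S+S^J)-\frac{\operatorname{tr}S}{2m}\,g .$$
Let $A_i=P_i\nabla^2f$. The Ricci identity and the Kähler condition give
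$$\operatorname{div}\nabla^2f=d\Delta f+\mathrm{Ric}(\nabla f,\cdot),\qquad \operatorname{div}\big((\nabla^2f)^J\big)=-\mathrm{Ric}(\nabla f,\cdot).$$
Therefore
$$\operatorname{div}A_i=-\tfrac12\ell_i\lambda\,df+\delta_{i1}\mathrm{Ric}(\nabla f,\cdot). \tag{7}$$

On $M'$ let $T_i=P_i(e\otimes e)$. Then $T_ie=\frac12\ell_ie$ and $|T_i|^2=\frac12\ell_i$. Define
$$E_i=F^{-1}A_i-u_iT_i,\qquad \xi_i=E_ie,\qquad \epsilon_i=\langle\xi_i,e\rangle .$$
Let $g_\perp$ be the part of $g$ on $\{e,Je\}^\perp$. Since $F^{-1}\Delta f=-y$, we have
$$F^{-1}\nabla^2f=E_1+E_2+(u_2-w)\,e\otimes e-(a-b)\,Je\otimes Je-a\,g_\perp. \tag{8}$$
The tensors $E_i$ measure the deviation of $\nabla^2f$ from the Hessian of the model eigenfunction.

Consider the vector fields
$$Y_i=A_i\nabla f-\tfrac12\ell_iu_iF\,\nabla f,\qquad X=p_1Y_1+p_2Y_2 .$$
On $M'$ they are smooth, and $Y_i=-F^2\xi_i$. They are also smooth at the critical points of $f$. Indeed $u_iF=zu_if$, and the even analytic functions $p_i$ and $zu_i$ are smooth functions of $z^2=F^2/f^2$.

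**Proposition 3.** *In the interior of $M'$,*
$$\operatorname{div}X=F^2\big[p_1(\mathrm{Ric}(e,e)-k)+Q\big], \tag{9}$$
*where*
$$Q=p_1|E_1|^2+p_2|E_2|^2+\nu^{-1}\langle p_1'\xi_1+p_2'\xi_2,\ \xi_1+\xi_2\rangle .$$
*On the boundary,*
$$\langle X,n\rangle=-F^2\big(H_t-h_t(R)\big). \tag{10}$$
*Moreover $Q\ge0$. If $(t,R)\ne(1,R_*)$, then $Q=0$ only where $E_1=E_2=0$. If $(t,R)=(1,R_*)$, then $F^2Q=2|A_1|^2$.*

*Proof.* **The divergence.** By (8) and (1), $\nabla\log F=(\nu-z)e-\xi_1-\xi_2$. Also $\nabla\log f=-ze$. Since $\nu\nabla r=\nabla\log(F/f)$, we get
$$\nabla r=e-\nu^{-1}(\xi_1+\xi_2). \tag{11}$$
From (7) and $\langle A_i,\nabla^2f\rangle=|A_i|^2$,
$$F^{-2}\operatorname{div}(A_i\nabla f)=|E_i|^2+2u_i\epsilon_i+\tfrac12\ell_i(u_i^2-\lambda)+\delta_{i1}\mathrm{Ric}(e,e).$$
From (11),
$$F^{-2}\operatorname{div}(zu_if\,\nabla f)=u_i(z-y)-(u_i'+\nu u_i)\Big(1-\frac{\epsilon_1+\epsilon_2}\nu\Big).$$
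Equations (1) and (2) give $u_i'+u_i(y+\nu-z+u_i)-\lambda=-2k\delta_{i1}$. Combining these three formulas,
$$F^{-2}\operatorname{div}Y_i=|E_i|^2+2u_i\epsilon_i-\kappa_i(\epsilon_1+\epsilon_2)+\delta_{i1}(\mathrm{Ric}(e,e)-k).$$
By (11) again,
$$F^{-2}\langle\nabla p_i,Y_i\rangle=-p_i'\epsilon_i+\nu^{-1}p_i'\langle\xi_i,\xi_1+\xi_2\rangle .$$
In $F^{-2}\operatorname{div}X$, the term linear in $\epsilon_i$ thus has coefficient $2u_ip_i-K-p_i'$, which vanishes by (6). This proves (9).

**The boundary term.** On $\partial M$ we have $e=n$, and $\nabla^2f=-F\,II$ on tangent vectors. Since $\Delta f=0$ there, $\nabla^2f(n,n)=FH$. Put $\alpha=II(Jn,Jn)$. Using $y(R)=0$, we find
$$2\epsilon_1=H+\alpha-(2ma-2b),\qquad 2\epsilon_2=H-\alpha-2(m-1)a .$$
Hence $(1+t)\epsilon_1+(1-t)\epsilon_2=H_t-h_t(R)$, which is (10).

**Positivity.** The case $(t,R)=(1,R_*)$ is immediate from $u_1=0$ and $(p_1,p_2)=(2,0)$. Suppose $(t,R)\neq(1,R_*)$.

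Since $E_1$ anticommutes with $J$,
$$|E_1|^2\ge|E_1e|^2+|E_1Je|^2=2|\xi_1|^2 .$$
The tensor $E_2$ commutes with $J$ and is trace-free. So it has eigenvalues $\mu_1,\dots,\mu_m$, each occurring twice, with $\sum\mu_j=0$. Cauchy–Schwarz gives $\max\mu_j^2\le\frac{m-1}m\sum\mu_j^2$. Thus
$$|E_2|^2\ge2q|\xi_2|^2 .$$
Using $p_1'=C+W$ and $p_2'=C-W$, we can write
$$\begin{aligned}\nu Q={}&\nu p_1\big(|E_1|^2-2|\xi_1|^2\big)+\nu p_2\big(|E_2|^2-2q|\xi_2|^2\big)+C|\xi_1+\xi_2|^2\\&+(2\nu p_1+W)|\xi_1|^2+(2q\nu p_2-W)|\xi_2|^2 .\end{aligned}$$
By Lemma 2 every term is nonnegative. If $Q=0$, the last two terms give $\xi_1=\xi_2=0$, and the first two then give $E_1=E_2=0$. ∎

## 5. Proofs of Theorem A and Corollary B

### The inequality

Suppose $\lambda_1(M)\le\lambda=\lambda_1(B_R)$, and put $\mu=(\lambda/\lambda_1(M))^{1/2}\ge1$. The metric $\mu^{-2}g$ has first eigenvalue $\lambda$. Since $k\ge0$ and $h_t(R)\ge0$, it satisfies
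$$\mathrm{Ric}\ge\mu^2k\ge k,\qquad H_t\ge\mu h_t(R)\ge h_t(R).$$
Apply Proposition 3 to this metric. By density of $M'$ we have $\operatorname{div}X\ge0$ on $M$, while $\langle X,n\rangle\le0$ on $\partial M$. By the divergence theorem both vanish identically. Hence
$$Q=0\ \text{ and }\ \mathrm{Ric}(e,e)=k\ \text{ in the interior of }M',\qquad H_t=h_t(R)\ \text{ on }\partial M. \tag{12}$$
At least one of $k$ and $h_t(R)$ is positive, so $\mu=1$. This proves that $\lambda_1(M)\ge\lambda_1(B_R)$, and that (12) holds for $g$ in case of equality.

### Rigidity

Assume equality and $(t,R)\ne(1,R_*)$. Then $E_1=E_2=0$ on $M'$. By (11) and (8),
$$\nabla r=e,\qquad\nabla^2r=(a-b)\,Je\otimes Je+a\,g_\perp\qquad\text{on }M'. \tag{13}$$
Since $A_i=Fu_iT_i$ on the dense set $M'$, both $A_i$ vanish at each critical point of $f$. At such a point $\nabla^2f=-\frac{\lambda f}{2m}g$, so it is a nondegenerate local maximum.

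The forward flow of $\nabla f$ stays in $M$, and every trajectory converges to one of these maxima. Their basins are open and disjoint. As $M$ is connected, there is exactly one critical point $o$.

By (13), the integral curves of $-e$ are unit-speed geodesics that reach $o$ after time $r$. Since $r$ is also 1-Lipschitz, $r=\operatorname{dist}(o,\cdot)$. Each unit-speed geodesic from $o$ is therefore an integral curve of $e$, and it meets $\partial M$ at time $R$. So $\exp_o$ maps the closed $R$-ball of $T_oM$ bijectively onto $M$.

Along these geodesics $Je$ is parallel, and the normal Jacobi fields vanishing at $o$ solve $V'=\nabla^2r(V)$. By (13), in a parallel unitary frame they coincide with those of $B_R$. Hence a unitary identification of the tangent spaces at the centres, composed with the exponential maps, is an isometry $B_R\to M$. It is holomorphic because the two complex structures are parallel and agree at the centre.

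Conversely, $B_R$ satisfies the hypotheses and gives equality. ∎

### Proof of Corollary B

For part 1, note that $h_1=2ma-2b$ decreases from $\infty$ to $0$ on $(0,R_*)$. Choose $R$ with $h_1(R)=h$.

We have $u_1(0)=0$ and $u_1(R)=h$, so $u_1=h/2$ at some point of $(0,R)$. At that point $y=h_1-u_1\ge h/2$. The inequality $G\ge0$, with $G$ as in (4), gives
$$\lambda_1(B_R)\ge2k+u_1(y+2a)>2k+h^2/4 .$$
Now apply Theorem A with $t=1$. If $II\ge\sigma$, we may take $h=2m\sigma$.

Part 2 is the case $(t,R)=(0,R_*)$, since $h_0(R_*)=(m-1)\sqrt{c/m}$. ∎

## 6. Proof of Theorem C

The product $S^2_+(k)\times N$ has totally geodesic boundary and first eigenvalue $2k$. For the converse we use two classical results.

* **Unique continuation** [Ar]. Consider a homogeneous linear second-order elliptic equation with smooth real coefficients on a connected open set. A $C^2$ solution that vanishes on a nonempty open subset vanishes identically.
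* **Kobayashi's theorem** [Ko]. A closed connected Kähler manifold with positive Ricci curvature is simply connected.

Scale so that $k=1$, and assume $\lambda_1(M)=2$. Let $f\geq0$ be a first eigenfunction.

**Step 1: the boundary.** Apply (12) with $(t,R)=(1,R_*)$. It gives $A_1=0$ and $H_1=0$, so $II=0$ by convexity. This much is in [GKY]. Thus $V=\nabla f$ is real holomorphic, and $Z=JV$ is a holomorphic Killing field. The field $Z$ commutes with $V$, preserves $f$, and is tangent to $\partial M$.

At a boundary point, the $J$-invariant form $\nabla^2f$ vanishes on the real hyperplane $T\partial M$. Every complex line meets this hyperplane nontrivially, so $\nabla^2f=0$ there. Hence $F=|\nabla f|$ is locally constant on $\partial M$.

Moreover, $n$ and $Jn$ are parallel along $\partial M$. So the distribution $\{n,Jn\}^\perp$ is integrable and has complex leaves.

**Step 2: splitting along the flow.** Let $U$ be a coordinate ball in a leaf, and let $\eta>0$ be the value of $F$ on $U$. Since $V$ points inward along $\partial M$, its forward flow exists for all time. Using the flows of $V$ and $Z$, define
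$$\Psi:[0,\infty)\times\mathbb R\times U\to M,\qquad\Psi(s,\theta,x)=\mathrm{Fl}^V_s\circ\mathrm{Fl}^Z_\theta(x).$$
The flows commute and preserve $J$. Hence $\Psi$ is a local diffeomorphism, holomorphic in $(s+i\theta,x)$. We pull everything back by $\Psi$, so that $V=\partial_s$ and $Z=\partial_\theta$.

Write $\omega=g(J\cdot,\cdot)$ and $d^cv=-dv\circ J$. Choose $\Phi_0$ on $U$ with $\omega|_U=dd^c\Phi_0$, and set
$$\Phi=\Phi_0(x)+\int_0^sf(s',x)\,ds',\qquad\widetilde\Phi=\Phi_0(x)+\log\cosh(\eta s).$$
Since $\partial_sf=F^2$, both functions equal $\Phi_0+\frac12\eta^2s^2+O(s^3)$. So at $s=0$,
$$dd^c\Phi=dd^c\widetilde\Phi=\omega|_U+\eta^2ds\wedge d\theta=\omega .$$
Also $\mathcal L_V\omega=dd^cf=\mathcal L_V(dd^c\Phi)$. Hence $\omega=dd^c\Phi$ for all $s$.

Because $\mathcal L_V\omega^m=(\Delta f)\,\omega^m=-2f\omega^m$, the form $e^{2\Phi}(dd^c\Phi)^m$ is independent of $s$. The same holds for $\widetilde\Phi$, since
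$$dd^c\widetilde\Phi=\omega|_U+\eta^2\cosh^{-2}(\eta s)\,ds\wedge d\theta .$$
The two volume forms agree at $s=0$, and therefore everywhere. Taking logarithms, we find that $v=\Phi-\widetilde\Phi$ solves
$$\beta^{i\bar j}v_{i\bar j}+2v=0,\qquad(\beta^{i\bar j})=\int_0^1\big(\tau\Phi_{i\bar j}+(1-\tau)\widetilde\Phi_{i\bar j}\big)^{-1}d\tau .$$
This equation is elliptic, with coefficients smooth up to $s=0$.

Near a point of $\{s=0\}$, extend the coefficients smoothly and extend $v$ by zero to $s<0$. As $v=O(s^3)$, the extension is a $C^2$ solution. Unique continuation gives $v=0$ near that point, and then on the whole domain of $\Psi$.

Define $\rho\in[0,\pi/2)$ by $\sin\rho=\tanh(\eta s)$. We have shown that
$$\Psi^*g=d\rho^2+\eta^2\cos^2\!\rho\;d\theta^2+g|_U,\qquad\Psi^*f=\sin\rho. \tag{14}$$

**Step 3: a parallel splitting on $M$.** By (14), the $\rho$-curves are the inward normal geodesics from $\partial M$. Along each of them, $Z$ is the Jacobi field of a variation through normal geodesics, and $|Z|=\eta\cos\rho$. So each has a focal point at time $\pi/2$, beyond which it does not minimize the distance to $\partial M$.

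Every point of $M$ lies on a minimizing normal geodesic. Hence the union of the images of the maps $\Psi$ is dense. By (14) and continuity, the following hold throughout the interior of $M$:

* $f^2+F^2=1$;
* $\Pi=-f^{-1}\nabla^2f$ is a parallel orthogonal projection;
* the image of $\Pi$ is a complex line of sectional curvature $1$ that contains $\nabla f$.

**Step 4: the global product.** The set $N=\{f=1\}$ is the zero set of the Killing field $Z$, and it contains the maximum points of $f$. It is thus a nonempty closed totally geodesic submanifold, with $TN=\ker\nabla Z=\ker\Pi$. In particular it is a complex hypersurface.

Since $\Pi$ is parallel, the curvature tensor splits. Therefore $\mathrm{Ric}_N\ge1$, and the normal bundle of $N$ is flat. By Kobayashi's theorem each component of $N$ is simply connected, so $N$ has a parallel unit normal field $\zeta$.

Along a unit-speed geodesic leaving $N$ orthogonally, the velocity stays in the image of $\Pi$. So $f''=-f$, and $f$ is the cosine of the arclength. The geodesic is then an integral curve of $e$, and it reaches $\partial M$ at time $\pi/2$.

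Conversely, $\arccos f$ has unit gradient $e$ on $M\setminus N$. So the integral curves of $-e$ are geodesics, and they meet $N$ orthogonally because $e$ lies in the image of $\Pi$. It follows that
$$\{\tau\in\mathbb C:|\tau|\le\pi/2\}\times N\to M,\qquad(\tau,x)\mapsto\exp_x(\tau\zeta)$$
is a bijection.

By the splitting of the curvature, the Jacobi fields of this map in the $N$-directions are parallel, and the angular one is $\sin|\tau|\,Je$. The map is therefore a holomorphic isometry from $S^2_+(1)\times N$ onto $M$, where $\tau$ is the normal coordinate on the hemisphere. ∎

## 7. Sharpness

**The range of radii for $t=1$.** Let $c>0$. We compare the balls $B_R$ with the products $\Omega_\rho\times N$. Here $\Omega_\rho$ is a geodesic disc of radius $\rho$ in the 2-sphere of curvature $k$, and $N$ is a closed Kähler manifold of complex dimension $m-1$ with $\mathrm{Ric}\ge k$. These products have $H_1=2\sqrt k\cot(\sqrt k\rho)$.

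At $R=R_*$ and $\rho=\pi/(2\sqrt k)$, both families have $H_1=0$ and $\lambda_1=2k$. In both, the derivative of $H_1$ with respect to the radius is $-2k$ there. By Hadamard's formula, the derivative of $\lambda_1$ with respect to the radius is $-\int_{\partial M}F^2\big/\int_Mf^2$.

Insert the eigenfunctions $\frac m{m+1}-\sin^2(\sqrt c\,r)$ and $\cos(\sqrt k\,r)$. In terms of the boundary value $h$ of $H_1$, we obtain
$$\lambda_1(B_R)=2k+\frac{m+2}{\sqrt{2m(m+1)}}\sqrt k\,h+o(h),\qquad\lambda_1(\Omega_\rho\times N)=2k+\frac32\sqrt k\,h+o(h).$$
For $m\ge2$ the first slope is smaller than the second. So for small $h<0$ the product has the smaller eigenvalue. Hence the conclusion of Theorem A with $t=1$ fails for all $R$ slightly larger than $R_*$.

**The constant $1/4$.** The unit ball of $\mathbb C^m$ has $H_1=2m$ and $\lambda_1=j_{m-1,1}^2$, where $j_{m-1,1}\sim m$ is the first positive zero of the Bessel function $J_{m-1}$. So the constant $1/4$ in Corollary B cannot be replaced by a larger universal constant.

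## References

[Ar] N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* 36 (1957), 235–249.

[BM] F. Baudoin, O. Munteanu, Improved Beckner–Sobolev inequalities on Kähler manifolds, arXiv:1905.06781.

[BS] C. Blacker, S. Seto, First eigenvalue of the $p$-Laplacian on Kähler manifolds, arXiv:1804.10876.

[CWW] S. Chakraborty, X. Wang, T. Wu, Spectral improvements of geometric inequalities on closed Kähler manifolds, arXiv:2609.03287.

[Ge] J. Ge, Comparison theorems for manifold with mean convex boundary, arXiv:1306.5079.

[GKY] V. Guedj, B. Kolev, N. Yeganefar, A Lichnerowicz estimate for the first eigenvalue of convex domains in Kähler manifolds, *Anal. PDE* 6 (2013), 1001–1012; arXiv:1111.5323.

[Ka] A. Kasue, On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold, *Ann. Sci. École Norm. Sup.* 17 (1984), 31–44.

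[Ko] S. Kobayashi, On compact Kähler manifolds with positive definite Ricci tensor, *Ann. of Math.* 74 (1961), 570–574.

[Liu] G. Liu, Local volume comparison for Kähler manifolds, arXiv:1108.4231.

[LW] X. Li, K. Wang, Lower bounds for the first eigenvalue of the Laplacian on Kähler manifolds, *Trans. Amer. Math. Soc.* 374 (2021), 8081–8099.

[Re] R. Reilly, Applications of the Hessian operator in a Riemannian manifold, *Indiana Univ. Math. J.* 26 (1977), 459–472.

[W] X. Wang, An integral formula in Kähler geometry with applications, arXiv:1408.2624.

[WZ] K. Wang, S. Zhang, Lower bounds for the first eigenvalue of $p$-Laplacian on Kähler manifolds, arXiv:2209.10713.
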